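# Pivotal Estimation for Stochastic Linear Equations at the Optimal Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the solution of $A\theta=b$ from $n$ noisy copies of $(A,b)$, where $A$ is an arbitrary invertible $d\times d$ matrix and the noise has only two moments. The local asymptotic minimax risk is $\operatorname{tr}(\Lambda)/n$, with $\Lambda$ the sandwich covariance. We determine the sample size at which this risk becomes attainable. Outside an event of probability $\delta$, our estimator attains it with leading constant one once $n$ exceeds a multiple of $\zeta^2\log(d/\delta)$, where $\zeta^2$ is the variance of the matrix noise relative to $A$. Below a constant multiple of this sample size, no estimator can guarantee any finite error. The estimator takes only $\delta$ as input, and its guarantee involves no condition number, positivity assumption or initial error. We also give sub-Gaussian deviation bounds and an extension to Markov data with unknown mixing time.

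## 1 Introduction

We consider i.i.d. observations $(A_i,b_i)\in\mathbb R^{d\times d}\times\mathbb R^d$, $i=1,\dots,n$, with means $A$ and $b$, and we wish to estimate $\theta^*=A^{-1}b$. Stochastic quadratic optimization, just-identified instrumental variables regression and policy evaluation with linear features all have this form. Let
$$E_i=A^{-1}A_i-I,\qquad \xi_i=A^{-1}(b_i-A_i\theta^*),\qquad \Lambda=\operatorname{Cov}(\xi_1).$$
As $n\to\infty$, the Hájek–Le Cam theory identifies $\operatorname{tr}(\Lambda)/n$ as the best possible squared error (van der Vaart, 1998; Duchi and Ruan, 2021).

The classical estimator replaces $A$ and $b$ by their sample means. It is asymptotically efficient, and its finite-sample behavior is understood when the $A_i$ are bounded or positive semidefinite (see, e.g., Oliveira, 2016). With only two moments, however, the sample mean of the $A_i$ can be nearly singular long after the problem has become statistically easy.

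Finite-sample guarantees for other estimators follow two lines. The first analyzes averaged stochastic approximation (Polyak and Juditsky, 1992; Mou et al., 2020, 2021). The second uses variance reduction (Frostig et al., 2015; Li et al., 2022, 2023). Both need $-A$ to be stable and choose step sizes from population quantities. Their required sample sizes grow with the conditioning of $A$ and with the initial error.

The sharpest result we know of is due to Jiang and Pananjady (2026). They ask how large $n$ must be before any estimator attains risk of order $\operatorname{tr}(\Lambda)/n$, and which estimators do so. For symmetric $A_i$ with $\mu I\preceq A\preceq LI$ and $\mathbb E(A_1-A)^2\preceq\sigma^2I$, their VISOR method attains a constant multiple of this risk when
$$n\gtrsim \sqrt{L/\mu}+\sigma^2/\mu^2,\tag{1}$$
up to logarithmic factors. Their statistical lower bound contains only the second term. This leaves open whether the condition number has a statistical cost, what happens for a general invertible $A$, and whether any population quantity must be known.

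In this paper we answer these questions for linear equations. The governing parameter is the relative variance
$$\zeta^2=\max\big\{1,\ \|\mathbb E E_1^\top E_1\|,\ \|\mathbb E E_1E_1^\top\|\big\}.\tag{2}$$
We propose **PLOVER** (**P**ivota**L** s**O**l**VER**). When $n\ge C\zeta^2\log(d/\delta)$, its root mean squared error outside an event of probability $\delta$ is at most
$$\Big(1+C\sqrt{\zeta^2\log(d/\delta)/n}\Big)\sqrt{\operatorname{tr}(\Lambda)/n}.$$
We prove that both the leading constant and the order of the sample size are optimal. In contrast, the plug-in estimator can need order $\zeta^2d$ samples.

Tuning has also been studied for temporal difference learning. Li et al. (2026) remove the need to know the curvature and the mixing time, and Lee and Orabona (2026) remove the need to know the curvature. These works concern convergence rates for that algorithm, whereas we seek the efficient constant for general $A$.

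**Paper Organization.** Section 2 gives the setup and reviews VISOR. Section 3 defines the estimator, and Section 4 states its guarantees and the lower bounds. Section 5 treats Markov data and excess risk. Section 6 proves the main results, and Section 7 concludes. The lemmas are proved in the appendix.

**Notations.** We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_*$ for the nuclear norm, and $\preceq$ for the semidefinite order. For an index interval $J$, a bar denotes the average over $J$, as in $\bar A_J$. For an event $G$ and a random vector $Y$, let $\|Y\|_G=(\mathbb E[\|Y\|^2\mathbf 1_G])^{1/2}$. The letter $C$ denotes absolute constants, and $\delta\in(0,1/2]$.

## 2 Background

### 2.1 Problem Setup

Our main theorem does not need independence. Let $(A_i,b_i)$ be adapted to a filtration $(\mathcal F_i)_{i\ge0}$. Fix an invertible matrix $A$ and a vector $\theta^*$, and define $E_i$ and $\xi_i$ as above.

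**Assumption 1.** There are $\zeta\ge1$ and $\tau\ge0$ such that, for every interval $J=\{s+1,\dots,s+m\}$,
$$\mathbb E[\bar E_J^\top\bar E_J\mid\mathcal F_s]\preceq\frac{\zeta^2}{m}I,\qquad \mathbb E[\bar E_J\bar E_J^\top\mid\mathcal F_s]\preceq\frac{\zeta^2}{m}I,\qquad \mathbb E[\|\bar\xi_J\|^2\mid\mathcal F_s]\le\frac{\tau^2}{m}.$$

Every i.i.d. model with two moments and invertible mean satisfies this assumption, with $\zeta$ as in (2) and $\tau^2=\operatorname{tr}(\Lambda)$. Neither parameter changes when the equations are multiplied by a fixed invertible matrix. To use a known norm $\|Q^{1/2}\theta\|$ as the loss, one replaces $A_i$ by $A_iQ^{-1/2}$.

### 2.2 The VISOR Method

VISOR wraps variance reduction around a possibly accelerated stochastic gradient loop. It uses only stochastic gradients, and it also covers non-quadratic objectives and other Hilbert norms. In the setting of (1) we have $\zeta\le\max\{1,\sigma/\mu\}$, and the gap can be arbitrarily large. For example, let $A_i=(1+z_i)A$ with Rademacher $z_i$, and let $\mu,L$ be the extreme eigenvalues of $A$. Then $\zeta=1$ while $\sigma/\mu=L/\mu$.

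## 3 The PLOVER Method

If $A$ were known, we would measure a residual $x$ by $\|A^{-1}x\|$ and downweight the observations that are large in this norm. The estimator must therefore learn the matrix scale $AA^\top$. It cannot simply discard bad blocks of data, because in high dimensions every block may be bad in a few directions.

We estimate the scale with the parallel sum of Anderson and Duffin (1969). For $S\succ0$ and $B\succeq0$, it is $S:B=S-S(S+B)^{-1}S$, and it satisfies
$$u^\top(S:B)u=\min_w\big\{(u-w)^\top S(u-w)+w^\top Bw\big\}.\tag{3}$$
By (3), $S:B$ is nondecreasing in $S$, is bounded above by both $S$ and $B$, and commutes with invertible congruences.

Let $K=2^T$ be the smallest power of two with $K\ge200\log(14d/\delta)$. Given a pilot size $N\le n/2$, let $m=\lfloor N/(3K)\rfloor$. Split the first $2Km$ observations into $2K$ consecutive blocks of length $m$. We write $\bar A_k,\bar b_k,\bar E_k,\bar\xi_k$ for the averages over block $k$.

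**Algorithm 1 (PLOVER).**

1. *Scale.* Set $S=S_K$, where
$$S_0=\frac2K\sum_{k=1}^K\bar A_k\bar A_k^\top,\qquad S_{t+1}=\frac2K\sum_{k=1}^K S_t:(\bar A_k\bar A_k^\top).$$
2. *Initial solution.* Compute
$$\theta_0\in\arg\min_\theta\sum_{k=1}^K\big\|(S+\bar A_k\bar A_k^\top)^{-1/2}(\bar A_k\theta-\bar b_k)\big\|.$$
3. *Matrix estimate.* Compute
$$\hat A\in\arg\min_Z\sum_{k=K+1}^{2K}\big\|S^{-1/2}(Z-\bar A_k)\big\|_*.$$
4. *Refinement.* For $j=1,\dots,T$, let $J$ index the next $2^{j-1}m$ observations, and set
$$\theta_j=\theta_{j-1}+\hat A^{-1}(\bar b_J-\bar A_J\theta_{j-1}).$$
5. *Output.* With $J=\{N+1,\dots,n\}$, return $\hat\theta=\theta_T+\hat A^{-1}(\bar b_J-\bar A_J\theta_T)$.

Steps 1–4 use fewer than $N$ observations. Step 2 is a second order cone program and Step 3 is a semidefinite program. We analyze their exact minimizers, chosen measurably. If a required inverse does not exist, the algorithm returns $0$.

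For i.i.d. data with $n$ even, we take $N=n/2$ and use confidence level $\delta/2$. We run the algorithm twice, exchanging the two halves of the sample, and let $\tilde\theta$ be the average of the two outputs. This cross-fitted estimator depends only on the data and $\delta$.

## 4 Statistical Properties

We first show that the error equals an average of the $\xi_i$ up to a second order remainder.

**Theorem 1 (Linear Expansion).** Suppose that Assumption 1 holds and $C\zeta^2\log(d/\delta)\le N\le n/2$. Then there is an event $G$ with $\mathbb P(G)\ge1-\delta$ such that
$$\big\|\hat\theta-\theta^*-\bar\xi_{\{N+1,\dots,n\}}\big\|_G\le \frac{C\tau\zeta\sqrt{\log(d/\delta)}}{N}.$$
On $G$ we also have $\|A^{-1}\hat A-I\|\le C\zeta\sqrt{\log(d/\delta)/N}$.

**Theorem 2 (Estimation Risk).** Let the data be i.i.d. with finite second moments and invertible $A$. If $n\ge C\zeta^2\log(d/\delta)$ is even, then there is an event $G$ with $\mathbb P(G)\ge1-\delta$ such that, with $\varepsilon=C\zeta\sqrt{\log(d/\delta)/n}$,
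$$\Big\|\tilde\theta-\theta^*-\frac1n\sum_{i=1}^n\xi_i\Big\|_G\le\varepsilon\sqrt{\frac{\operatorname{tr}\Lambda}{n}},\qquad \|\tilde\theta-\theta^*\|_G\le(1+\varepsilon)\sqrt{\frac{\operatorname{tr}\Lambda}{n}}.$$

The next theorem shows that the leading constant and the sample size requirement cannot be improved.

**Theorem 3 (Lower Bounds).** Let $\check\theta$ be any estimator based on $n$ i.i.d. observations.

(a) Fix an invertible $A$ and $\Lambda\succ0$. Over the laws $P$ with this $A$, this $\Lambda$ and $\zeta=1$,
$$\sup_P\ \inf_{G:\,\mathbb P(G)\ge1-\delta}\|\check\theta-\theta^*\|_G^2\ge\big(1-\sqrt{3\delta}\big)\frac{\operatorname{tr}\Lambda}{n}.$$

(b) Let $\zeta\ge1$, $\delta\le1/4$ and $n\le\zeta^2\log(d/(4\delta))$. For every $\rho<\infty$ there is a law with relative variance at most $\zeta^2$ and $\operatorname{tr}\Lambda\le1$ under which
$$\mathbb P(\|\check\theta-\theta^*\|>\rho)>\delta.$$
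The $A_i$ can be taken diagonal and positive definite.

Thus, for $\delta\le1/8$, the critical sample size over laws of relative variance at most $\zeta^2$ is of order $\zeta^2\log(d/\delta)$. Part (b), applied with small $\delta$, also shows that every estimator has infinite worst-case mean squared error over this class. The exceptional event in Theorem 2 is therefore necessary.

We now compare with (1). Theorem 2 removes the term $\sqrt{L/\mu}$, replaces $\sigma^2/\mu^2$ by $\zeta^2$, and has leading constant one. It needs no symmetry, positivity, step size or starting point. In return, we use the matrices $A_i$ themselves rather than gradients, and we incur the factor $\log(d/\delta)$ and the exceptional event. By Theorem 3(b), the last two are unavoidable over our larger class.

**Remark 1.** The plug-in estimator needs order $\zeta^2d$ samples even when $A=I$. Let $n\ge2\zeta^2$, and let $A_i-I$ be diagonal with independent entries. Each entry equals $\pm n(1-t)$ with probability $\zeta^2/(2n^2)$ for each sign, and is zero otherwise. Let $b_i\sim N(0,I/d)$ independently. Each diagonal entry of the sample mean equals $t$ with probability at least $\zeta^2/(4n)$. Hence, for any $\rho$ and small enough $t>0$, the plug-in error exceeds $\rho$ with probability at least $1-\exp\{-d\zeta^2/(8n)\}$.

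Replacing the averages in Steps 4 and 5 by a robust mean estimator gives Gaussian-type deviations.

**Theorem 4 (Deviation Bound).** For i.i.d. data with finite second moments and invertible $A$, there is a variant $\theta^\dagger$ of PLOVER, depending only on the data and $\delta$, with the following property. If
$$n\ge C\zeta^2\big\{\log(d/\delta)+\log(1/\delta)\log\log(14d/\delta)\big\},$$
then with probability at least $1-2\delta$,
$$\|\theta^\dagger-\theta^*\|\le C\bigg(\sqrt{\frac{\operatorname{tr}\Lambda}{n}}+\sqrt{\frac{\|\Lambda\|\log(1/\delta)}{n}}\bigg).$$

This sample size has the optimal order in $\zeta$ and $d$ for fixed $\delta$. For very small $\delta$ it exceeds the lower bound by an iterated logarithm, which we have not been able to remove.

## 5 Extension to Markov Data and Excess Risk

Let $(Z_i)$ be a stationary Markov chain. Suppose that the law of $(A_i,b_i,Z_i)$ given $\mathcal F_{i-1}$ is a fixed function of $Z_{i-1}$, and let $A,b$ be the stationary means, with $A$ invertible. Let $t_{\rm mix}\ge1$ be such that the $t_{\rm mix}$-step transition laws from any two states are within total variation distance $1/2$. Let $\Lambda_\infty=\sum_{k\in\mathbb Z}\operatorname{Cov}(\xi_0,\xi_k)$ be the long-run covariance.

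**Corollary 5.** Suppose that, conditionally on any value of $Z_0$, we have $\mathbb E E_1^\top E_1\preceq\sigma^2I$, $\mathbb E E_1E_1^\top\preceq\sigma^2I$ and $\mathbb E\|\xi_1\|^2\le\nu^2$, where $\sigma\ge1$. If $C\sigma^2t_{\rm mix}\log(d/\delta)\le N\le n/2$, then for an event $G$ of probability at least $1-\delta$,
$$\|\hat\theta-\theta^*\|_G\le\sqrt{\frac{\operatorname{tr}\Lambda_\infty}{n-N}}+\frac{C\sigma\nu\,t_{\rm mix}\sqrt{\log(d/\delta)}}{N}.$$

The algorithm does not use $t_{\rm mix}$. Taking $N$ to be a small fraction of $n$ brings the leading constant arbitrarily close to one. Mou et al. (2021) allow a more general Wasserstein mixing condition, but they require Lipschitz observations, $A+A^\top\succ0$ and a tuned step size.

For a quadratic objective with Hessian $A$, the excess risk is $\frac12\|A^{1/2}(\theta-\theta^*)\|^2$, so the loss itself is unknown. Crude eigenvalue bounds suffice in this case, and they enter only through a logarithm.

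**Corollary 6.** Let the data be i.i.d. with finite second moments and symmetric, possibly indefinite, $A_i$. Suppose that $\mu I\preceq A\preceq LI$ for known $0<\mu\le L$, and that $\mathbb E(A^{-1/2}A_1A^{-1/2}-I)^2\preceq\zeta^2I$ for an unknown $\zeta\ge1$. Let $p=\lceil\log_2(2L/\mu)\rceil$. Given $n+n'$ observations, where $n\ge C\zeta^2\log(d/\delta)$ is even and $n'\ge C\zeta^2p\log(dp/\delta)$, there is an estimator $\theta^\circ$ such that
$$\|A^{1/2}(\theta^\circ-\theta^*)\|_G\le\Big(1+C\zeta\sqrt{\log(d/\delta)/n}\Big)\sqrt{\operatorname{tr}(A\Lambda)/n}$$
for an event $G$ of probability at least $1-2\delta$.

## 6 Proofs of the Main Results

### 6.1 Proof of Theorem 1

We call $d\times d$ matrices $N_1,\dots,N_K$ **$r$-regular** if there are orthogonal projections $\Pi_k,\Pi_k'$ with
$$\|(I-\Pi_k)N_k\|\le r,\quad \|N_k(I-\Pi'_k)\|\le r,\quad \frac1K\sum_k\Pi_k\preceq\frac{I}{100},\quad \frac1K\sum_k\Pi'_k\preceq\frac I{100}.$$
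Each matrix may be arbitrarily large on a subspace, but no direction has much weight in these subspaces on average.

**Lemma 7.** Let $N_1,\dots,N_K$ be an adapted sequence. Suppose that the conditional means of $N_k^\top N_k$ and $N_kN_k^\top$ given the past are at most $vI$. Then the sequence is $20\sqrt v$-regular with probability at least $1-2de^{-K/200}$.

Set $r=20\zeta/\sqrt m$ and $\rho=20\tau/\sqrt m$. The condition on $N$ ensures that $r\le1/200$ and $Km\ge N/6$. Define the events
$$\begin{aligned}
G_1&=\{\bar E_1,\dots,\bar E_K\text{ are }r\text{-regular}\},\\
G_2&=\{\operatorname{tr}(A^{-1}S_0A^{-\top})\le50^K\},\\
G_3&=\{\|\bar\xi_k\|>\rho\text{ for at most }K/100\text{ indices }k\le K\}.
\end{aligned}$$
Lemma 7 gives $\mathbb P(G_1^c)\le2de^{-K/200}$. Applied to the scalars $\|\bar\xi_k\|$, it gives $\mathbb P(G_3^c)\le2e^{-K/200}$. Since $\mathbb E\|I+\bar E_k\|_F^2\le2d+2d\zeta^2/m\le4d$, Markov's inequality gives $\mathbb P(G_2^c)\le8d\,50^{-K}$.

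The next three lemmas are deterministic.

**Lemma 8.** On $G_1\cap G_2$, every $S_t$ is positive definite and $\frac14AA^\top\preceq S\preceq4AA^\top$.

**Lemma 9.** On $G_1\cap G_2\cap G_3$, we have $\|\theta_0-\theta^*\|\le28\rho$.

**Lemma 10.** For any $r\ge0$, if $N_1,\dots,N_K$ are $r$-regular and $D$ minimizes $\sum_k\|D-N_k\|_*$, then $\|D\|\le5r/2$.

**Upper bound for $\|A^{-1}\hat A-I\|$.** Condition on $\mathcal F_{Km}$ and work on $G_1\cap G_2\cap G_3$. By Lemma 8, the singular values of $U=S^{-1/2}A$ lie in $[1/2,2]$. The matrices $U\bar E_k$, $K<k\le2K$, therefore satisfy the hypothesis of Lemma 7 with $v=4\zeta^2/m$. Let $G$ be the event that $G_1,G_2,G_3$ hold and that these matrices are $2r$-regular. Then $G\in\mathcal F_{2Km}$ and
$$\mathbb P(G^c)\le14de^{-K/200}\le\delta.$$
The matrix $D=S^{-1/2}(\hat A-A)$ minimizes $\sum_{k=K+1}^{2K}\|D-U\bar E_k\|_*$. On $G$, Lemma 10 gives $\|D\|\le5r$, and so
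$$\|A^{-1}\hat A-I\|=\|U^{-1}D\|\le10r.$$
Since $r\le C\zeta\sqrt{K/N}$ and $K\le C\log(d/\delta)$, this proves the second claim. It also shows that $R=\hat A^{-1}A-I$ satisfies $\|R\|\le11r$ and $\|I+R\|\le2$ on $G$.

**Upper bound for $\|\theta_T-\theta^*\|_G$.** An update on an interval $J$ maps an error $\Delta$ to
$$\Delta^+=-R\Delta+(I+R)(\bar\xi_J-\bar E_J\Delta).\tag{4}$$
Here $\Delta$, $R$ and $\mathbf 1_G$ are determined before $J$ begins. Let $e_j=\|\theta_j-\theta^*\|_G$. Assumption 1 and Minkowski's inequality give
$$e_j\le\Big(11r+\frac{2\zeta}{\sqrt m}\Big)e_{j-1}+\frac{2\tau}{\sqrt{2^{j-1}m}}\le\frac{e_{j-1}}{16}+\frac{2\tau}{\sqrt{2^{j-1}m}}.$$
Lemma 9 gives $e_0\le560\tau/\sqrt m$. By induction, $e_j\le560\tau/\sqrt{2^jm}$. In particular, $e_T\le C\tau/\sqrt N$.

**Upper bound for the remainder.** Apply (4) with $J=\{N+1,\dots,n\}$, which has at least $N$ elements. We obtain
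$$\|\hat\theta-\theta^*-\bar\xi_J\|_G\le11r\Big(e_T+\frac{\tau}{\sqrt N}\Big)+\frac{2\zeta e_T}{\sqrt N}\le\frac{C\tau\zeta\sqrt K}{N}.\qquad\blacksquare$$

### 6.2 Proof of Theorem 2

Apply Theorem 1 to each of the two runs, and let $G$ be the intersection of the two events. The two leading terms average to $n^{-1}\sum_i\xi_i$, so Minkowski's inequality gives the first bound. The second follows from $\mathbb E\|n^{-1}\sum_i\xi_i\|^2=\operatorname{tr}(\Lambda)/n$. ∎

### 6.3 Proof of Theorem 3

**Part (a).** Take $A_i=A$ and $b_i\sim N(A\theta^*,A\Lambda A^\top)$. Let $W$ be the squared norm of an $N(0,\Lambda/n)$ vector, so that $\mathbb EW^2\le3(\mathbb EW)^2$. For $t>0$ and $\mathbb P(G)\ge1-\delta$,
$$\|\check\theta-\theta^*\|_G^2\ge\mathbb E\min\{\|\check\theta-\theta^*\|^2,t\}-t\delta.$$
In a Gaussian location model, the sample mean is minimax for every loss with symmetric convex sublevel sets (van der Vaart, 1998, Proposition 8.6). The supremum of the right side over $\theta^*$ is therefore at least
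$$\mathbb E\min\{W,t\}-t\delta\ge\mathbb EW-\frac{3(\mathbb EW)^2}{4t}-t\delta,$$
where we used $(W-t)_+\le W^2/(4t)$. Choosing $t=\sqrt{3/(4\delta)}\,\mathbb EW$ proves the claim.

**Part (b).** At $q=1/(1+\zeta^2)$ we have $(1-q)^n\ge e^{-n/\zeta^2}\ge4\delta/d$. We can thus choose $q\in[1/(1+\zeta^2),1)$ with $(1-q)^n=4\delta/d$. Choose $\beta>0$ with $d\beta^2(1-q)/q=1$, and $t\in(0,1)$ with $\beta/t>2\rho$.

Under $P_0$, let $A_i$ be diagonal, and let the pairs $((A_i)_{jj},(b_i)_j)$ be independent over $j$. Each pair equals
$$(t,\beta)\ \text{ with probability }1-q,\qquad \Big(\frac{1-t(1-q)}q,\,-\frac{\beta(1-q)}q\Big)\ \text{ with probability }q.$$
Then $A=I$, $\theta^*=0$ and $\operatorname{tr}\Lambda=1$. Each diagonal entry has variance $(1-t)^2(1-q)/q\le\zeta^2$.

Under $P_j$, let the $j$th pair always equal $(t,\beta)$, and leave the other pairs unchanged. Coordinate $j$ is then noiseless, so $P_j$ also belongs to the stated class. Its solution has norm $\beta/t>2\rho$.

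Let $H$ be the number of coordinates in which all $n$ observed pairs equal $(t,\beta)$. The mixture $d^{-1}\sum_jP_j^n$ has density $H/(4\delta)$ with respect to $P_0^n$, and this density is at least one when $H\ge1$. With $B=\{\|\check\theta\|\le\rho\}$, it follows that
$$P_0^n(B^c)+\frac1d\sum_{j=1}^dP_j^n(B)\ge P_0^n(H\ge1)\ge1-e^{-4\delta}>2\delta.$$
The error exceeds $\rho$ on $B^c$ under $P_0$, and on $B$ under each $P_j$. One of these laws therefore has failure probability greater than $\delta$. ∎

### 6.4 Proof of Theorem 4

We use the following result of Hopkins (2020), which is a polynomial-time version of a theorem of Lugosi and Mendelson (2019). Given $\ell\ge1$ and $q\ge C_0\ell$ i.i.d. vectors with covariance $\Sigma$, there is an estimator of their mean, depending only on the data and $\ell$, whose error is at most
$$C_0\big(\sqrt{\operatorname{tr}\Sigma}+\sqrt{\|\Sigma\|\ell}\big)/\sqrt q$$
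with probability at least $1-e^{-\ell}$. Here $C_0$ is an absolute constant.

Run Steps 1–3 with $N=\lfloor n/2\rfloor$, and work on the event $G$ of Section 6.1. For $j=1,\dots,T$, set
$$q_j=\big\lfloor\tfrac n4\big(T^{-1}+2^{j-T-1}\big)\big\rfloor,\qquad \ell_j=\log(2^{T-j+1}/\delta).$$
Then $\sum_jq_j\le n/2$ and $\sum_je^{-\ell_j}\le\delta$. Let $\theta_j$ be the robust mean, at level $\ell_j$, of the vectors
$$Y_i=\theta_{j-1}+\hat A^{-1}(b_i-A_i\theta_{j-1})$$
over $q_j$ fresh observations. We define $\theta^\dagger=\theta_T$.

Write $\Delta_j=\theta_j-\theta^*$. By (4), given the past, $Y_i$ has mean $\theta^*-R\Delta_{j-1}$ and a covariance $\Sigma$ with
$$\sqrt{\operatorname{tr}\Sigma}\le2\sqrt{\operatorname{tr}\Lambda}+2\zeta\|\Delta_{j-1}\|,\qquad \sqrt{\|\Sigma\|}\le2\sqrt{\|\Lambda\|}+2\zeta\|\Delta_{j-1}\|.$$
We have $\ell_j\le\log(1/\delta)+T$, $T^2\le K$ and $T\le C\log\log(14d/\delta)$. The condition on $n$ therefore gives $q_j\ge n/(8T)\ge C'\zeta^2\ell_j$, with $C'$ as large as we wish. We also have $q_j\ge2^{j-T}n/16$ and $\ell_j\le(T-j+2)\log(1/\delta)$.

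Let $\rho_n=\sqrt{\operatorname{tr}(\Lambda)/n}+\sqrt{\|\Lambda\|\log(1/\delta)/n}$. Outside a further event of probability $\delta$, for all $j$,
$$\|\Delta_j\|\le\tfrac14\|\Delta_{j-1}\|+C\,2^{(T-j)/2}\sqrt{T-j+2}\;\rho_n.$$
By Lemma 9, $\|\Delta_0\|\le C\sqrt K\rho_n$. Since $4^{-T}=K^{-2}$, summing the recursion gives $\|\Delta_T\|\le C\rho_n$. ∎

### 6.5 Proofs of Corollaries 5 and 6

**Corollary 5.** The function $z\mapsto\mathbb E[E_1\mid Z_0=z]$ has norm at most $\sigma$ and stationary mean zero. Hence, for $k\ge1$,
$$\|\mathbb E[E_{i+k}\mid\mathcal F_i]\|\le2\sigma\,2^{-\lfloor(k-1)/t_{\rm mix}\rfloor},$$
and these bounds sum to $4\sigma t_{\rm mix}$. For a unit vector $u$, expanding the square gives
$$\mathbb E\Big[\Big\|\sum_{i=s+1}^{s+m}E_iu\Big\|^2\,\Big|\,\mathcal F_s\Big]\le m\sigma^2(1+8t_{\rm mix}).$$
The same argument applies to $E_i^\top u$ and to $\xi_i$. Thus Assumption 1 holds with $\zeta^2=9\sigma^2t_{\rm mix}$ and $\tau^2=9\nu^2t_{\rm mix}$.

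Similarly, $\gamma_k=\mathbb E\langle\xi_i,\xi_{i+k}\rangle$ satisfies $|\gamma_k|\le2\nu^22^{-\lfloor(k-1)/t_{\rm mix}\rfloor}$. For any interval $J$,
$$|J|^2\,\mathbb E\|\bar\xi_J\|^2=|J|\operatorname{tr}\Lambda_\infty-2\sum_{k\ge1}\min\{k,|J|\}\gamma_k\le|J|\operatorname{tr}\Lambda_\infty+16\nu^2t_{\rm mix}^2.$$
The claim now follows from Theorem 1. ∎

**Corollary 6.** We first learn the norm by successive halving, as Ostrovskii and Rudi (2019) do for covariance matrices. Split the $n'$ observations into $p$ rounds, each with $\lceil200\log(2dp/\delta)\rceil$ blocks of a common length $m'\ge40000\zeta^2$. Start from $\Gamma=LI$. In each round, let $Z$ minimize
$$\sum_k\|\Gamma^{-1/2}(Z-\bar A_k)\Gamma^{-1/2}\|_*,$$
and replace $\Gamma$ by $\Gamma^+=(Z+Z^\top)/2+\Gamma/4$.

Suppose that $\Gamma\succeq A$, so that $V=\Gamma^{-1/2}A^{1/2}$ is a contraction. Let $E_i'=A^{-1/2}A_iA^{-1/2}-I$. The noise matrices $V\bar E'_kV^\top$ are symmetric, and their squares have mean at most $(\zeta^2/m')I$. By Lemmas 7 and 10, with probability at least $1-\delta/p$,
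$$\|\Gamma^{-1/2}(Z-A)\Gamma^{-1/2}\|\le1/4,$$
and then $A\preceq\Gamma^+\preceq A+\Gamma/2$. After $p$ rounds, $A\preceq\Gamma\preceq2A+2^{-p}LI\preceq3A$ with probability at least $1-\delta$.

Conditionally on this event, apply Theorem 2 to the remaining pairs $(\Gamma^{-1/2}A_i\Gamma^{-1/2},\Gamma^{-1/2}b_i)$, and multiply the output by $\Gamma^{-1/2}$ to obtain $\theta^\circ$. The relative noise of these pairs is $V^{-\top}E_i'V^\top$, so their relative variance is at most $3\zeta^2$. Their additive noise is $\Gamma^{1/2}\xi_i$. The first bound in Theorem 2 gives
$$\Big\|\Gamma^{1/2}\Big(\theta^\circ-\theta^*-\frac1n\sum_i\xi_i\Big)\Big\|_G\le C\zeta\sqrt{\frac{\log(d/\delta)}n}\sqrt{\frac{\operatorname{tr}(A\Lambda)}n}.$$
Since $A\preceq\Gamma$, the result follows from Minkowski's inequality. ∎

## 7 Conclusion and Discussion

For stochastic linear equations with two moments, the asymptotically optimal risk becomes attainable at sample size of order $\zeta^2\log(d/\delta)$, and no population quantity needs to be known. Our absolute constants are large and have not been optimized. We leave open nonlinear equations, the iterated logarithm in Theorem 4, and whether a bound on $\mathbb EE_1^\top E_1$ alone suffices.

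Several ingredients come from earlier work. Measuring residuals against a scale estimated from the same data is the device behind pivotal estimators for sparse models (Belloni et al., 2011; Gautier and Tsybakov, 2011; Fang et al., 2023). There the scale is a number, while here it is a matrix. The fixed point equation behind Step 1 defines the log-determinant, or S-divergence, mean (Chebbi and Moakher, 2012; Sra, 2016). Step 2 is a matrix-weighted form of the geometric median of means (Minsker, 2015). Operator norm estimation of a matrix mean under two moments is due to Minsker (2018), and the loss in Step 3 is a limiting case of the spectral Huber-type losses of Minsker and Wei (2020). The final step is the classical one-step estimator with sample splitting (Schick, 1986).

## Appendix A. Proofs of the Lemmas

### A.1 Proof of Lemma 7

The case $v=0$ is trivial. Otherwise, let $\Pi_k$ and $\Pi'_k$ project onto the left and right singular vectors of $N_k$ with singular value above $r=20\sqrt v$. The two norm conditions hold by construction. Since $\Pi_k\preceq N_kN_k^\top/r^2$, the conditional mean of $\Pi_k$ is at most $I/400$.

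We follow Ahlswede and Winter (2002). Using $e^{\Pi_k}=I+(e-1)\Pi_k$ and applying the Golden–Thompson inequality successively, we get
$$\mathbb E\operatorname{tr}\exp\Big(\sum_k\Pi_k\Big)\le d\Big(1+\frac{e-1}{400}\Big)^K\le de^{K/200}.$$
By Markov's inequality, $\|\sum_k\Pi_k\|>K/100$ with probability at most $de^{-K/200}$. The same bound holds for the $\Pi'_k$. ∎

### A.2 Proof of Lemma 8

The iteration commutes with congruence by $A^{-1}$, so we may assume that $A=I$. Write $X_k=I+\bar E_k$, $B_k=X_kX_k^\top$ and $F(S)=\frac2K\sum_kS:B_k$. The map $F$ is nondecreasing. Let $u$ be a unit vector.

*Lower bound.* For $s>0$, the ridge regression identity gives
$$s\,u^\top(sI+B_k)^{-1}u=\min_w\big\{\|u-X_kw\|^2+s\|w\|^2\big\}.$$
Take $w=(I-\Pi'_k)u$. Then $u-X_kw=\Pi_k'u-\bar E_k(I-\Pi_k')u$, so the minimum is at most $2\|\Pi'_ku\|^2+2r^2+s$. For $s=1/4$, the average of this bound over $k$ is at most $1/2$. Since $sI:B_k=s\{I-s(sI+B_k)^{-1}\}$, we get $F(I/4)\succeq I/4$. Moreover, $S_0\succeq F(I/4)$ because $B_k\succeq sI:B_k$. By monotonicity, $S_t\succeq I/4$ for every $t$.

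*Upper bound.* Taking $w=(I-\Pi_k)u$ in (3) gives
$$u^\top(sI:B_k)u\le s\|\Pi_ku\|^2+(1+r)^2.$$
Hence $F(sI)\preceq(s/50+2.1)I$ for all $s>0$, and so $\|S_{t+1}\|\le\|S_t\|/50+2.1$. On $G_2$ we conclude that $\|S_K\|\le50^{-K}\|S_0\|+2.2\le4$. ∎

### A.3 Proof of Lemma 9

Let $W_k=(S+\bar A_k\bar A_k^\top)^{-1/2}$, $M_k=W_k\bar A_k$ and $\eta_k=W_kA\bar\xi_k$. Then $\Delta=\theta_0-\theta^*$ minimizes $\sum_k\|M_k\Delta-\eta_k\|$. We have $\|M_k\|\le1$, and Lemma 8 gives $\|\eta_k\|\le2\|\bar\xi_k\|$.

Let $X_k=I+\bar E_k$. For a unit vector $u$ and any $w$, Lemma 8 also gives
$$\|M_ku\|^2\ge u^\top X_k^\top(4I+X_kX_k^\top)^{-1}X_ku\ge2w^\top X_ku-4\|w\|^2-\|X_k^\top w\|^2.$$
With $w=(I-\Pi_k)u/5$, the right side is at least
$$\tfrac25\big(1-\|\Pi_ku\|^2-r\big)-\tfrac1{25}\big(4+(1+r)^2\big).$$
The average of this quantity over $k$ exceeds $1/6$. Since $\|M_ku\|\ge\|M_ku\|^2$, we obtain $\frac1K\sum_k\|M_k\Delta\|\ge\|\Delta\|/6$.

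By the triangle inequality,
$$\|M_k\Delta-\eta_k\|-\|\eta_k\|\ge\begin{cases}\|M_k\Delta\|-4\rho,&\text{if }\|\bar\xi_k\|\le\rho,\\ \|M_k\Delta\|-2\|\Delta\|,&\text{otherwise.}\end{cases}$$
By optimality, the left side has nonpositive average over $k$. On $G_3$ this yields $(\frac16-\frac1{50})\|\Delta\|\le4\rho$, so $\|\Delta\|\le28\rho$. ∎

### A.4 Proof of Lemma 10

For a matrix $M$, let $\mathcal H(M)=\begin{pmatrix}0&M\\M^\top&0\end{pmatrix}$. Suppose that $t=\|D\|>0$, and choose a unit vector $z$ with $\mathcal H(D)z=tz$. Let $H_k=\mathcal H(D-N_k)$, and let $Q_k$ project onto the eigenvectors of $H_k$ with nonpositive eigenvalues.

By optimality, there are subgradients $Y_k$ with
$$\sum_kY_k=0,\qquad\|Y_k\|\le1,\qquad\langle Y_k,D-N_k\rangle=\|D-N_k\|_*.$$
Thus $\mathcal H(Y_k)$ is a symmetric contraction with $\operatorname{tr}\{\mathcal H(Y_k)H_k\}=\|H_k\|_*$. This equality forces $\mathcal H(Y_k)$ to fix every eigenvector of $H_k$ with a positive eigenvalue. Therefore $\mathcal H(Y_k)\succeq I-2Q_k$. Summing the quadratic forms at $z$ gives
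$$\frac1K\sum_k\|Q_kz\|^2\ge\frac12.\tag{5}$$

Next, let $P_k=\operatorname{diag}(\Pi_k,\Pi'_k)$ and $z_k=(I-P_k)z$. Regularity gives $\|\mathcal H(N_k)z_k\|\le r$. We also have
$$(H_k-tI)z_k=-(\mathcal H(D)-tI)P_kz-\mathcal H(N_k)z_k.$$
The left side has norm at least $t\|Q_kz_k\|$, and the right side has norm at most $2t\|P_kz\|+r$. Hence
$$\|Q_kz\|\le\|Q_kz_k\|+\|P_kz\|\le3\|P_kz\|+r/t.$$
Take root mean squares over $k$, and use (5) together with $\frac1K\sum_kP_k\preceq I/100$. We get $1/\sqrt2\le3/10+r/t$, which implies $t\le5r/2$. ∎

## References

Ahlswede, R. and Winter, A. (2002). Strong converse for identification via quantum channels. *IEEE Trans. Inform. Theory*.

Anderson, W. N. and Duffin, R. J. (1969). Series and parallel addition of matrices. *J. Math. Anal. Appl.*

Belloni, A., Chernozhukov, V. and Wang, L. (2011). Square-root lasso: pivotal recovery of sparse signals via conic programming. *Biometrika*.

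Chebbi, Z. and Moakher, M. (2012). Means of Hermitian positive-definite matrices based on the log-determinant α-divergence function. *Linear Algebra Appl.*

Duchi, J. and Ruan, F. (2021). Asymptotic optimality in stochastic optimization. *Ann. Statist.*

Fang, E. X., Mei, Y., Shi, Y., Xu, Q. and Zhao, T. (2023). Pivotal estimation of linear discriminant analysis in high dimensions. *JMLR*.

Frostig, R., Ge, R., Kakade, S. and Sidford, A. (2015). Competing with the empirical risk minimizer in a single pass. *COLT*.

Gautier, E. and Tsybakov, A. (2011). High-dimensional instrumental variables regression and confidence sets. arXiv:1105.2454.

Hopkins, S. B. (2020). Mean estimation with sub-Gaussian rates in polynomial time. *Ann. Statist.*

Jiang, L. and Pananjady, A. (2026). Instance-optimal stochastic convex optimization: Can we improve upon sample-average and robust stochastic approximation? arXiv:2603.25657.

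Lee, W.-C. and Orabona, F. (2026). A single stepsize suffices for unprojected linear TD(0). arXiv:2606.24981.

Li, C. J., Mou, W., Wainwright, M. and Jordan, M. (2022). ROOT-SGD: Sharp nonasymptotics and asymptotic efficiency in a single algorithm. *COLT*.

Li, T., Lan, G. and Pananjady, A. (2023). Accelerated and instance-optimal policy evaluation with linear function approximation. *SIAM J. Math. Data Sci.*

Li, Y., Schmidt, M., Babanezhad, R. and Vaswani, S. (2026). Towards parameter-free temporal difference learning. arXiv:2603.02577.

Lugosi, G. and Mendelson, S. (2019). Sub-Gaussian estimators of the mean of a random vector. *Ann. Statist.*

Minsker, S. (2015). Geometric median and robust estimation in Banach spaces. *Bernoulli*.

Minsker, S. (2018). Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. *Ann. Statist.*

Minsker, S. and Wei, X. (2020). Robust modifications of U-statistics and applications to covariance estimation problems. *Bernoulli*.

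Mou, W., Li, C. J., Wainwright, M., Bartlett, P. and Jordan, M. (2020). On linear stochastic approximation: Fine-grained Polyak–Ruppert and non-asymptotic concentration. *COLT*.

Mou, W., Pananjady, A., Wainwright, M. and Bartlett, P. (2021). Optimal and instance-dependent guarantees for Markovian linear stochastic approximation. arXiv:2112.12770.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields*.

Ostrovskii, D. and Rudi, A. (2019). Affine invariant covariance estimation for heavy-tailed distributions. *COLT*.

Polyak, B. and Juditsky, A. (1992). Acceleration of stochastic approximation by averaging. *SIAM J. Control Optim.*

Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. *Ann. Statist.*

Sra, S. (2016). Positive definite matrices and the S-divergence. *Proc. Amer. Math. Soc.*

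van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
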